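\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pt}[1]{\langle #1 \rangle}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PG}{\mathrm{PG}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Nets of conics of rank one: a short proof]{A short classification of nets of conics of rank one in $\PG(2,q)$, $q$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lavrauw, Popiel and Sheekey proved that, for $q$ odd, the planes of $\PG(5,q)$ containing a point of the quadric Veronesean fall into 15 orbits under $\PGL(3,q)$, and they gave a representative of each orbit.
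We give a short, self-contained proof of this theorem, with the same representatives.
The repeated line of the corresponding net of conics is placed at infinity.
The generic nets then become maps $w\mapsto w^2+b\bar w$ of a quadratic algebra over $\bF_q$, and they are classified by a cyclic group of order $q\pm1$, taken modulo cubes and inversion.
\end{abstract}

\maketitle

%SECTION
\section{Introduction}

A {\em linear system of conics} is the projective space of a vector space of ternary quadratic forms.
It is a {\em pencil} if that vector space has dimension two, and a {\em net} if it has dimension three.
A classical problem asks for a list of such systems up to projectivities of the plane.
Wall~\cite{Wall} gave the list of real and complex nets.
Over a finite field $\bF_q$ of odd order, the list of pencils is due to Dickson~\cite{Dickson1908}, and the study of nets goes back to Wilson~\cite{Wilson}.

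A net has {\em rank one} if one of its conics is a repeated line.
Wilson's list of these nets was corrected and completed by Lavrauw, Popiel and Sheekey~\cite{LPS}; for $q$ even, see Alnajjarine and Lavrauw~\cite{AL1,AL2}.
To state the result, view $\PG(5,q)$ as the projective space of symmetric $3\times3$ matrices $M$ over $\bF_q$.
The {\em quadric Veronesean} $\cV(\bF_q)$ is the set of points of rank $1$, and $K\cong\PGL(3,q)$ is the group of projectivities $M\mapsto BMB^T$ with $B\in\GL(3,q)$.

\begin{theorem}[{\cite[Theorem~1.1]{LPS}}]\label{mainthm}
For every odd prime power $q$, the group $K$ has exactly 15 orbits on the planes of $\PG(5,q)$ that contain a point of $\cV(\bF_q)$.
Table~\ref{table:main} gives one plane from each orbit.
\end{theorem}

\begin{cor}\label{maincor}
For $q$ odd, $\PG(2,q)$ has exactly 15 nets of conics of rank one up to projectivities.
\end{cor}

Our purpose is to give a simpler proof.
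It uses only linear algebra, completion of squares, and the fact that the multiplicative group of a finite field is cyclic.
We send the repeated line to infinity, which turns a net into a pair of quadratic polynomials in two variables, and we sort these pairs by their quadratic parts.
Nien, Peckham and McGehee~\cite{NPM} sorted the quadratic maps of the real plane in the same way, and Farnik and Jelonek~\cite{FJ} classified such maps over both $\mathbb{R}$ and $\mathbb{C}$.
Over $\bF_q$ one more orbit appears, and its nature depends on $q$ modulo $3$.
We obtain it from two transformation rules,
\[
a\mapsto (a+3\mu)/\lambda \qquad\text{and}\qquad b\mapsto b\bar\lambda/\lambda^2
\]
(Lemmas~\ref{lem:Ra} and~\ref{lem:Pb}).
These rules come from a description of all equivalences between the normal forms concerned, so they also show that the resulting orbits are distinct.

Section~\ref{sec:prelims} translates the problem into one about polynomials.
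Section~\ref{sec:two} deals with the planes having two or more points of rank $1$, which give $\Sigma_1,\dots,\Sigma_5$, and Section~\ref{sec:one} deals with all the others.
Section~\ref{sec:compare} relates the proof to earlier work.

\begin{table}[!t]
\small
\begin{tabular}{ll@{\qquad}ll}
\toprule
Orbit & Representative & Orbit & Representative\\
\midrule
$\Sigma_1$ & $\pt{X^2,\ Y^2,\ XY}$ &
$\Sigma_9$ & $\pt{X^2,\ XY,\ Y^2-Z^2}$\\ \addlinespace[2pt]
$\Sigma_2$ & $\pt{X^2,\ Y^2,\ Z^2}$ &
$\Sigma_{10}$ & $\pt{X^2,\ XY,\ Y^2-\varepsilon Z^2}$\\ \addlinespace[2pt]
$\Sigma_3$ & $\pt{X^2,\ Y^2,\ XZ}$ &
$\Sigma_{11}$ & $\pt{(Y+Z)^2,\ XY,\ Z^2+2XZ}$\\ \addlinespace[2pt]
$\Sigma_4$ & $\pt{X^2,\ Y^2,\ (X+Y)Z}$ &
$\Sigma_{12}$ & $\pt{X^2,\ (X+Z)Y,\ Y^2+Z^2}$\\ \addlinespace[2pt]
$\Sigma_5$ & $\pt{X^2,\ Y^2,\ Z^2+2(X+Y)Z}$ &
$\Sigma_{13}$ & $\pt{X^2,\ (X+Z)Y,\ Y^2+\varepsilon Z^2}$\\ \addlinespace[2pt]
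$\Sigma_6$ & $\pt{X^2+\varepsilon Y^2,\ XY,\ Z^2}$ &
$\Sigma_{14}$ \ ($3\nmid q$) & $\pt{X^2,\ (X+Z)Y,\ cY^2-2YZ+Z^2}$\\ \addlinespace[2pt]
$\Sigma_7$ & $\pt{X^2,\ XY,\ XZ}$ &
$\Sigma_{14}'$ \ ($3\mid q$) & $\pt{X^2,\ Y^2-Z^2,\ (X+Y+Z)^2-Z^2}$\\ \addlinespace[2pt]
$\Sigma_8$ & $\pt{X^2,\ XY,\ YZ}$ &
$\Sigma_{15}$ & $\pt{X^2,\ XY,\ Y^2+2XZ}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The planes of \cite[Table~1]{LPS}, with each symmetric matrix written as a quadratic form (Section~\ref{ss:forms}).
Up to scalars, the three generators are the coefficients of $\alpha,\beta,\gamma$ in that table.
The element $\varepsilon$ is any non-square of $\bF_q$.
The element $c\in\bF_q\setminus\{0,1\}$ is subject only to condition~($\dagger$): $-3c$ is a square in $\bF_q$, and $\frac{\sqrt c+1}{\sqrt c-1}$ is a non-cube in $\bF_q(\sqrt{-3})$.}
\label{table:main}
\end{table}

%SECTION
\section{Preliminaries}\label{sec:prelims}

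Throughout, $q$ is odd, $\varepsilon\in\bF_q$ is a fixed non-square, and $\pt{\ }$ denotes the span over $\bF_q$.

\subsection{Planes and nets}\label{ss:forms}
We identify a symmetric matrix $M$ with the quadratic form $vMv^T$, where $v=(X,Y,Z)$.
A plane of $\PG(5,q)$ is then a three-dimensional space of quadratic forms, that is, a net.
The group $K$ acts by the linear substitutions $v\mapsto vB$, and the points of $\cV(\bF_q)$ are the repeated lines $\pt{L^2}$, with $L$ a non-zero linear form.
In particular, Corollary~\ref{maincor} follows at once from Theorem~\ref{mainthm}.

\subsection{Affine pencils}\label{ss:pencils}
From now on, polynomials in the lower-case variables $y,z$ are taken {\em modulo constants}, and a {\em pencil} is a two-dimensional space of such polynomials of degree at most $2$.
Two pencils are {\em equivalent} if an invertible affine substitution in $y,z$ takes one to the other.
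We call a pencil {\em simple} if it has no member $\ell^2+k\ell$ with $\ell$ a non-zero linear form and $k\in\bF_q$.

\begin{lemma}\label{lem:affine}
Setting $(X,Y,Z)=(1,y,z)$ in the planes through $\pt{X^2}$ induces a bijection from the $K$-orbits of planes with exactly one point of rank $1$ to the equivalence classes of simple pencils.
\end{lemma}

\begin{proof}
This substitution identifies quadratic forms modulo $X^2$ with polynomials of degree at most $2$ modulo constants, and so identifies the planes through $\pt{X^2}$ with the pencils.
A point of rank $1$ other than $\pt{X^2}$ is spanned by a form $(\ell(Y,Z)+kX)^2$ with $\ell\ne0$, which becomes $\ell^2+2k\ell$.
Hence the simple pencils correspond to the planes whose only point of rank $1$ is $\pt{X^2}$.
Each orbit under consideration contains such a plane, and an element of $K$ taking one such plane to another fixes $\pt{X^2}$.
Finally, the stabiliser of $\pt{X^2}$ is induced by the substitutions fixing $X$, and these act on $y,z$ as the invertible affine substitutions.
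\end{proof}

To find the pencil of a plane in Table~\ref{table:main}, we shall substitute for $(X,Y,Z)$ a basis of $\pt{1,y,z}$ that turns its form of rank $1$ into the constant $1$, and then discard constants.
This amounts to applying an element of $K$ before setting $(X,Y,Z)=(1,y,z)$.

\subsection{The leading space}
The {\em leading space} $U$ of a pencil is the space of homogeneous quadratic parts of its members.
An affine substitution acts on $U$ through its linear part.
For $\delta\in\bF_q$, put
\[
U_\delta=\pt{y^2+\delta z^2,\ yz}.
\]

\begin{lemma}\label{lem:U}
Every two-dimensional space $U$ of quadratic forms in $y,z$ is linearly equivalent to exactly one of $U_0$, $U_1$, $U_\varepsilon$.
\end{lemma}

\begin{proof}
The space $U$ is the kernel of a non-zero linear functional $\varphi$ on $\pt{y^2,yz,z^2}$.
The map $(\ell,m)\mapsto\varphi(\ell m)$ is a non-zero symmetric bilinear form on the space of linear forms.
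Choose the variables $y,z$ to be an orthogonal basis for it, with $\varphi(z^2)\ne0$.
Then $U=U_\delta$ with $\delta=-\varphi(y^2)/\varphi(z^2)$, and rescaling $z$ multiplies $\delta$ by an arbitrary non-zero square.
Up to scalars, the forms of rank $1$ in $U_\delta$ are the $(y+kz)^2$ with $k^2=\delta$.
There are one, two and none of these for $\delta=0$, $1$ and $\varepsilon$, respectively.
\end{proof}

%SECTION
\section{Planes containing at least two points of $\cV(\bF_q)$}\label{sec:two}

\begin{prop}\label{prop:two}
The planes with at least two points of rank $1$ form five $K$-orbits, namely $\Sigma_1,\dots,\Sigma_5$.
\end{prop}

\begin{proof}
We may assume that the plane is $\pt{X^2,Y^2,f}$, and work with $f$ modulo $X^2$ and $Y^2$:
\[
f=a_0Z^2+(a_1X+a_2Y)Z+a_3XY.
\]
If $a_0\ne0$, take $a_0=1$ and complete the square to get $f=Z^2+(a_3-a_1a_2/2)XY$.
After rescaling $X$, this is $Z^2$ or $Z^2+2XY$; the representative of $\Sigma_5$ gives the latter.
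If $a_0=0$ and $(a_1,a_2)\ne(0,0)$, we may assume by symmetry that $a_1\ne0$.
Then $Z\mapsto Z-a_3Y/a_1$ removes the term in $XY$, and rescaling $X$ and $Y$ gives $f=2XZ$ or $f=2(X+Y)Z$.
In the remaining case we may take $f=2XY$.

For these five planes, the matrix of $\alpha X^2+\beta Y^2+\gamma f$ has the following determinant.
\[
\begin{array}{c|ccccc}
 & \Sigma_1&\Sigma_2&\Sigma_3&\Sigma_4&\Sigma_5\\ \hline
f & 2XY & Z^2 & 2XZ & 2(X+Y)Z & Z^2+2XY\\
\det & 0 & \alpha\beta\gamma & -\beta\gamma^2 & -(\alpha+\beta)\gamma^2 & \gamma(\alpha\beta-\gamma^2)
\end{array}
\]
The way in which the determinant factorises separates every pair except $\Sigma_3$ and $\Sigma_4$.
In those two planes the only points of rank $1$ are $\pt{X^2}$ and $\pt{Y^2}$, since a square with no term in $Z^2$ does not involve $Z$.
The non-repeated factor of the determinant vanishes at one of these points for $\Sigma_3$, and at neither for $\Sigma_4$.
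\end{proof}

%SECTION
\section{Planes containing exactly one point of $\cV(\bF_q)$}\label{sec:one}

By Lemma~\ref{lem:affine}, it remains to classify the simple pencils $P$.
By Lemma~\ref{lem:U}, each class falls under exactly one of the following cases for the leading space:
(a) $\dim U\le1$; (b) $U=U_0$; (c) $U=U_\delta$ with $\delta\ne0$.

\subsection{Case (a)}
Suppose that $\dim U\le 1$.

\begin{prop}\label{prop:a}
Case {\rm (a)} gives five orbits, namely $\Sigma_7$, $\Sigma_8$, $\Sigma_9$, $\Sigma_{10}$ and $\Sigma_{15}$.
\end{prop}

\begin{proof}
If $U=0$ then $P=\pt{y,z}$, which is simple and is the pencil of $\Sigma_7$.
Otherwise $P$ has, up to scalars, a unique member of degree $1$, and we may write $P=\pt{y,f}$ with
\[
f=a_0z^2+a_1yz+a_2y^2+a_3z.
\]
If $a_0\ne0$, completing the square and reducing modulo $y$ gives $f=z^2+ay^2$, where $a\ne0$ because $P$ is simple.
After rescaling, $f=y^2-z^2$ or $f=y^2-\varepsilon z^2$ ($\Sigma_9$ or $\Sigma_{10}$).
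If $a_0=0\ne a_1$, then $f$ equals $(a_1y+a_3)(z+a_2y/a_1)$ modulo $y$, and taking the two factors as variables gives $f=yz$ ($\Sigma_8$).
If $a_0=a_1=0$, then $a_2\ne0$, and $a_3\ne0$ because $P$ is simple, so we may take $f=y^2+2z$ ($\Sigma_{15}$).

These four pencils are simple.
Indeed, only the last has a form of rank $1$ in $U$, and no $y^2+2z+ky$ is a polynomial in $y$ alone.
They are also inequivalent.
The generator of $U$ has rank $1$ for $\Sigma_{15}$, is irreducible for $\Sigma_{10}$, and is a product of two independent linear forms for $\Sigma_8$ and $\Sigma_9$.
It is divisible by the linear member $y$ of $P$ for $\Sigma_8$, but not for $\Sigma_9$.
\end{proof}

\subsection{Case (b)}
Suppose that $U=U_0=\pt{y^2,yz}$.
For $a\in\bF_q$, put
\[
R_a=\pt{y^2-z,\ (y+a)z}.
\]

\begin{lemma}\label{lem:Ra}
Each $R_a$ is simple, and every simple pencil with leading space $U_0$ is equivalent to some $R_a$.
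The pencils $R_a$ and $R_{a'}$ are equivalent if and only if $a'=(a+3\mu)/\lambda$ for some $\lambda\in\bF_q^*$ and $\mu\in\bF_q$.
\end{lemma}

\begin{proof}
A simple pencil with leading space $U_0$ has a member $y^2-\ell$, where $\ell$ is a linear form independent of $y$.
Taking $\ell$ as the variable $z$ does not change $U_0$.
The pencil is then $\pt{y^2-z,\ yz+az+ky}$ for some $a,k\in\bF_q$, and $z\mapsto z-k$ turns it into $R_a$.

The members of $R_a$ whose quadratic part has rank $1$ are the non-zero multiples of $y^2-z$.
Hence $R_a$ is simple, and an equivalence from $R_a$ to $R_{a'}$ must take $y^2-z$ to a multiple of itself.
The substitutions with this property are
\[
y\mapsto\lambda y+\mu,\qquad z\mapsto\lambda^2z+2\lambda\mu y+\nu\qquad(\lambda\in\bF_q^*,\ \mu,\nu\in\bF_q).
\]
Modulo $y^2-z$, such a substitution takes $(y+a)z$ to
\[
\lambda^3yz+\lambda^2(a+3\mu)z+\lambda\bigl(\nu+2\mu(a+\mu)\bigr)y.
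\]
So it takes $R_a$ to $R_{a'}$ precisely when $\nu=-2\mu(a+\mu)$ and $a'=(a+3\mu)/\lambda$.
\end{proof}

\begin{prop}\label{prop:b}
Case {\rm (b)} gives the single orbit $\Sigma_{11}$ if $3\nmid q$, and the two orbits $\Sigma_{11}$ and $\Sigma_{14}'$ if $3\mid q$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Ra}, all the $R_a$ are equivalent if $3\nmid q$.
If $3\mid q$ there are two classes, given by $a\ne0$ and $a=0$.
For $\Sigma_{11}$, setting $(X,Y,Z)=(-z/2,\,1-y,\,y)$ gives $\pt{(y-1)z,\ y^2-yz}=R_{-1}$.
For $\Sigma_{14}'$, setting $(X,Y,Z)=(1,\,z-y,\,z+y)$ gives $\pt{yz,\ 3z^2+4z-y^2}$, which is $R_0$ when $3\mid q$.
\end{proof}

\subsection{Case (c)}
Suppose that $U=U_\delta$, where $\delta$ is any non-zero element of $\bF_q$.
Let
\[
A=\bF_q[t]/(t^2-\delta).
\]
This algebra is isomorphic to $\bF_q\times\bF_q$ if $\delta$ is a square, and to $\bF_{q^2}$ otherwise.
We write its elements as $b=b_0+b_1t$ with $b_0,b_1\in\bF_q$, and put $\bar b=b_0-b_1t$.
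Then $b\bar b\in\bF_q$, and $b$ lies in the group of units $A^*$ if and only if $b\bar b\ne0$.

A polynomial $F$ in $y,z$ with coefficients in $A$ can likewise be written as $F_0+F_1t$.
Let $[F]=\pt{F_0,F_1}$ be the span of its two components.
This span is unchanged if $F$ is conjugated or multiplied by a unit.
Now put $w=y+zt$, so that
\[
w^2=(y^2+\delta z^2)+2yz\,t \qquad\text{and}\qquad [w^2]=U_\delta.
\]
As $2t$ is a unit, every linear form in $y,z$ over $A$ is uniquely of the form $aw+b\bar w$ with $a,b\in A$.
Hence every pencil with leading space $U_\delta$ equals $[w^2+aw+b\bar w]$ for a unique pair $(a,b)$.
The translation $w\mapsto w+s$, where $s\in A$, replaces $(a,b)$ by $(a+2s,b)$.
Therefore {\em every pencil with leading space $U_\delta$ is a translate of exactly one of the pencils}
\[
P_b=[w^2+b\bar w],\qquad b\in A.
\]
Let $H$ be the subgroup $\{\bar\lambda/\lambda^2:\lambda\in A^*\}$ of $A^*$.

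\begin{lemma}\label{lem:Pb}
The pencil $P_b$ is simple if and only if either $b\in A^*$, or $b=0$ and $\delta$ is a non-square.
The pencils $P_b$ and $P_{b'}$ are equivalent if and only if $b'\in bH\cup\bar bH$.
\end{lemma}

\begin{proof}
If $\delta$ is a non-square, then $A$ is a field, and every $P_b$ is simple because $U_\delta$ has no form of rank $1$.
Let $\delta$ be a square.
Up to scalars, the members of $P_b$ whose quadratic part has rank $1$ are obtained from $w^2+b\bar w$ by setting $t=k$, where $k^2=\delta$.
They are
\[
(y+kz)^2+(b_0+b_1k)(y-kz).
\]
So $P_b$ is simple if and only if $b_0+b_1k\ne0$ for both values of $k$, that is, $b\bar b\ne0$.

An invertible linear substitution has the form $w\mapsto\lambda w+\mu\bar w$ with $\lambda,\mu\in A$.
Its determinant is $\lambda\bar\lambda-\mu\bar\mu$, so at least one of $\lambda,\mu$ is a unit.
It takes $w^2$ to
\[
\lambda^2w^2+\mu^2\bar w^2+2\lambda\mu(y^2-\delta z^2).
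\]
The components of the first two terms lie in $U_\delta$, whereas $y^2-\delta z^2$ does not.
So the substitution preserves $U_\delta$ if and only if $\lambda\mu=0$, which means that one of $\lambda,\mu$ is a unit and the other is zero.
The linear substitutions preserving $U_\delta$ are thus generated by $w\mapsto\lambda w$ ($\lambda\in A^*$) and $w\mapsto\bar w$.
These take $P_b$ to
\[
[\lambda^2w^2+b\bar\lambda\bar w]=P_{b\bar\lambda/\lambda^2}
\qquad\text{and}\qquad
[\bar w^2+bw]=P_{\bar b},
\]
respectively.
An equivalence from $P_b$ to $P_{b'}$ is a linear substitution preserving $U_\delta$ followed by a translation.
Since translations do not change the parameter $b$, the result follows.
\end{proof}

To determine $H$, let $E$ be the field $\bF_q(\sqrt\delta)$ and consider the homomorphism
\[
\theta:A^*\to E^*,\qquad \theta(b)=\frac{b_0+b_1\sqrt\delta}{b_0-b_1\sqrt\delta}.
\]

\begin{lemma}\label{lem:H}
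The group $H$ contains $\bF_q^*$ and $t$.
If $-3\delta$ is a non-zero square in $\bF_q$, then $H$ has index $3$ in $A^*$ and consists of the units $b$ for which $\theta(b)$ is a cube in $E=\bF_q(\sqrt{-3})$.
Otherwise $H=A^*$.
\end{lemma}

\begin{proof}
For the first statement, take $\lambda\in\bF_q^*$ and $\lambda=-t/\delta$ in the definition of $H$.
The kernel of $\theta$ is $\bF_q^*$, so its image $T$ is a cyclic group of order $q-1$ if $\delta$ is a square, and of order $q+1$ otherwise.
Since
\[
\theta(\bar\lambda/\lambda^2)=\theta(\lambda)^{-3},
\]
the group $H$ is the full preimage of the group of cubes of $T$.
Its index is therefore $\gcd(3,|T|)$.
This is $1$ if $3\mid q$.
If $3\nmid q$, then $-3$, the discriminant of $x^2+x+1$, is a square exactly when $q\equiv1\pmod 3$.
So $3$ divides $|T|$ exactly when $-3\delta$ is a square.
In that case the index of $T$ in $E^*$ is prime to $3$: it is $1$ if $q\equiv1\pmod 3$, and $q-1$ if $q\equiv-1\pmod 3$.
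Hence an element of $T$ is a cube in $T$ if and only if it is a cube in $E$.
\end{proof}

\begin{prop}\label{prop:c}
Case {\rm (c)} gives the three orbits $\Sigma_6$, $\Sigma_{12}$, $\Sigma_{13}$ if $3\mid q$, and the four orbits $\Sigma_6$, $\Sigma_{12}$, $\Sigma_{13}$, $\Sigma_{14}$ if $3\nmid q$.
If $3\nmid q$, then there is an element $c$ satisfying {\rm ($\dagger$)}, and all such elements give the same orbit.
\end{prop}

\begin{proof}
Since $b\bar b\in\bF_q^*\le H$ for every unit $b$, conjugation acts on $A^*/H$ by inversion.
By Lemmas~\ref{lem:Pb} and~\ref{lem:H}, the classes of simple pencils for a given $\delta$ are therefore:
\begin{itemize}
\item[(i)] the class of $P_0$, if $\delta$ is a non-square;
\item[(ii)] the class of $P_1$;
\item[(iii)] one class containing all $P_b$ with $b\in A^*\setminus H$, if $-3\delta$ is a non-zero square.
\end{itemize}
By Lemma~\ref{lem:U}, we count each class once by taking $\delta\in\{1,\varepsilon\}$.
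This gives one class of type (i), two of type (ii), and one of type (iii) if $3\nmid q$.

To identify them, we use the following translate of $P_b$:
\begin{equation}\label{eq:read}
[w^2+\bar bw+b\bar w]=\pt{y^2+\delta z^2+2b_0y-2\delta b_1z,\ yz}.
\end{equation}
Rescaling $z$ in \eqref{eq:read} shows that the classes (i) and (ii) are unchanged when $\delta$ is multiplied by a non-zero square, and hence so is (iii).
For $\Sigma_6$, setting $(X,Y,Z)=(y,z,1)$ gives \eqref{eq:read} with $\delta=\varepsilon$ and $b=0$, which is the class of type (i).
For $\Sigma_{12}$, $\Sigma_{13}$ and $\Sigma_{14}$, setting $(X,Y,Z)=(1,\,-z,\,-y-1)$ gives
\begin{align*}
\Sigma_{12}&:\ \pt{y^2+z^2+2y,\ yz}, & \delta&=1, & b&=1,\\
\Sigma_{13}&:\ \pt{y^2+\varepsilon^{-1}z^2+2y,\ yz}, & \delta&=\varepsilon^{-1}, & b&=1,\\
\Sigma_{14}&:\ \pt{y^2+cz^2+2y-2z,\ yz}, & \delta&=c, & b&=1+t/c.
\end{align*}
Thus $\Sigma_{12}$ and $\Sigma_{13}$ are the two classes of type (ii).
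In the last line, for any $c\in\bF_q\setminus\{0,1\}$, we have
\[
b\bar b=1-\frac1c\ne0\qquad\text{and}\qquad\theta(b)=\frac{\sqrt c+1}{\sqrt c-1}.
\]
So for $3\nmid q$, by Lemma~\ref{lem:H}, condition ($\dagger$) says precisely that this pencil is of type (iii).

Finally, let $3\nmid q$.
Choose $\delta\ne0$ with $-3\delta$ a square, and choose $b\in A^*\setminus H$.
Then $b_0b_1\ne0$, because $H$ contains $\bF_q^*$ and $t$.
Put $r=b_0/(b_1\sqrt\delta)$ and $c=r^2\in\bF_q^*$.
Then $c\ne1$ since $b\bar b\ne0$, the element $-3c$ is a square, and $(r+1)/(r-1)=\theta(b)$ is a non-cube in $\bF_q(\sqrt{-3})$.
Hence $c$ satisfies ($\dagger$).
\end{proof}

Propositions~\ref{prop:two}, \ref{prop:a}, \ref{prop:b} and~\ref{prop:c} give $5+5+1+4$ orbits if $3\nmid q$, and $5+5+2+3$ orbits if $3\mid q$, with the representatives in Table~\ref{table:main}.
The total is 15 in both cases, and Theorem~\ref{mainthm} is proved.

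%SECTION
\section{Comparison with earlier classifications}\label{sec:compare}

The proof in \cite{LPS} distinguishes cases according to the position of the points of rank $2$ relative to the conics of $\cV(\bF_q)$.
It relies on the classification of the 15 orbits of lines in $\PG(5,q)$ and their point-orbit distributions~\cite{LP}.
The orbits $\Sigma_{12}$, $\Sigma_{13}$ and $\Sigma_{14}$ are handled there by means of inflexion points, explicit transforming matrices, a resultant, and Dickson's criterion for the irreducibility of a cubic~\cite{Dickson1906}.
A further argument with lines produces $\Sigma_{14}'$.
None of these tools is needed above, where the corresponding work is done by Lemmas~\ref{lem:Ra}, \ref{lem:Pb} and~\ref{lem:H}.
The paper \cite{LPS} also determines the point-orbit distributions of the planes.
These are not part of Theorem~\ref{mainthm}, and we have neither used nor rederived them.

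Reducing nets by changes of coordinates is the method of Wilson~\cite{Wilson}, for whose results we rely on the account in \cite[Section~9]{LPS}.
According to that account, his list omits $\Sigma_1$ and $\Sigma_{14}'$, and some of his types contain several orbits.

The closest precedents for Section~\ref{sec:one} are the classifications of quadratic maps of the real and complex planes.
Normalising the quadratic parts first is the strategy of \cite{NPM}, whose real normal forms include $(x^2+y,xy)$ and $(x^2\pm y^2+x,xy)$.
The same paper mentions the classical deltoid map $z\mapsto z^2+2\bar z$ of $\mathbb{C}$, which is the model for $P_b$.
The generic complex form $(x^2+y,y^2+x)$ of \cite{FJ} is $P_1$ for the split algebra, and the divisibility test in Proposition~\ref{prop:a} also appears in \cite{FJ}.
Nets obtained by adjoining the constants to a pencil of affine conics have been studied over arbitrary fields of characteristic not $2$ by Olberding and Walker~\cite{OW2}.
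They classify the associated bisector fields over algebraically closed and real closed fields in \cite{OW1}, with partial results over finite fields.
The map $\theta$ is the familiar map $b\mapsto b/\bar b$ of Hilbert's Theorem~90.

What the present proof adds to these ideas is the exact description of the equivalences among the pencils $R_a$ and among the pencils $P_b$ over $\bF_q$.
This also explains why the number of orbits does not depend on $q$.
The orbit that is absent over $\mathbb{R}$ and $\mathbb{C}$ occurs for the leading space $U_1$, $U_0$ or $U_\varepsilon$ according as $3$ divides $q-1$, $q$ or $q+1$, and exactly one of these three possibilities holds.

\end{document}
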